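\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\RG}{R\Gamma}
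\newcommand{\hRG}{\widehat{R\Gamma}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator*{\Rlim}{Rlim}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title[Twisted differential operators over a Noetherian base]{Twisted Grothendieck differential operators\\ over an arbitrary Noetherian base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundinger proved that twistings of Grothendieck's differential operators on a smooth variety over a perfect field of characteristic $p$ are classified by $H^2(X,\Z_p(1))$, and obtained partial results over truncated Witt rings. We classify twistings for every smooth morphism to a Noetherian scheme. For a proper smooth scheme over any complete Noetherian local ring of residue characteristic $p$, the answer is a relative syntomic cohomology group, formed from units modulo constants. We deduce a crystalline criterion for a twisting in characteristic zero to have a multiple with an integral model.
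\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to S$ be smooth. A \emph{tdo} on $X/S$ is a twisted version of Grothendieck's ring of differential operators, the ring containing all divided powers of the partial derivatives. The definition is recalled in \S\ref{s:complex}. Write $\Tw(X/S)$ for the set of isomorphism classes of tdo's.

We say that a complex $T$ with cohomology in positive degrees \emph{classifies tdo's} if the groupoid of tdo's is equivalent to the Picard groupoid of $\tau_{\le2}T$. In that case $\Tw(X/S)=H^2(T)$, and every tdo has automorphism group $H^1(T)$. All cohomology is \'etale unless stated otherwise, and $\Omega^i=\Omega^i_{X/S}$.

\subsection*{Previous results}
In characteristic zero, Beilinson and Bernstein showed that $\RG(X,\Omega^{\ge1})$ classifies tdo's \cite[Lemma 2.1.6]{BB}. Over a perfect field $k$ of characteristic $p$, Mundinger \cite[Theorem 1.1]{Mu} showed that they are classified by
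\[
\RG(X,\Z_p(1))=\RG(X,\cO^\times)^\wedge_p[-1],
\]
where $(-)^\wedge_p$ is derived completion.

Over $W_m(k)$ he obtained partial results. He gave a formula when $X$ has a global lift of Frobenius \cite[Corollary 3.6]{Mu}. For $p>2$ he constructed a map $H^2(X,\Z_p(1))\to\Tw(X/W_m(k))$ and settled two extreme cases \cite[Theorem 3.11]{Mu}. Let $X_0$ be the special fibre. If Frobenius is zero on $H^i(X_0,\cO)$ for $1\le i\le3$, this map is bijective. If Frobenius is bijective on $H^i(X_0,\cO)$ for $0\le i\le3$, then $\Tw(X/W_m(k))=H^2(X_0,\Z_p(1))$.

These are the strongest general classification results I know of. They leave open the general case over $W_m(k)$, as well as imperfect fields, ramified bases, families, and rings such as $\Z$.

\subsection*{New results}
Let $\cC=f^{-1}\cO_S\subset\cO_X$ be the \'etale sheaf of constants. If $p$ is nilpotent on $S$, put
\[
\cO^{[r]}=\cC\bigl[a^{p^r}:a\in\cO\bigr]\subset\cO,
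\qquad
\cQ_r=\cO^\times/(\cO^{[r]})^\times .
\]
For general $S$, write $X/n=X\otimes\Z/n$, viewed as a smooth scheme over $S/n$. On $X/p^m$ the differential kills $\cO^{[r]}$ for $r\ge m$, so there is a map $\dlog\colon\cQ_r[-1]\to\Omega^{\ge1}$. Define
\[
\mathsf F_p=\Rlim_m\RG(X/p^m,\Omega^{\ge1}),
\qquad
\mathsf L_p=\Rlim_m\RG(X/p^m,\cQ_m)[-1].
\]

Say that $S$ has \emph{bounded torsion} if, for each prime $p$, the $p$-power torsion of $\cO_S$ is killed by a power of $p$. This holds if $S$ is Noetherian, flat over $\Z$, or killed by a positive integer.

\begin{mainthm}\label{A}
Let $S$ have bounded torsion and let $X\to S$ be smooth. Then tdo's on $X/S$ are classified by
\[
\fib\Bigl(\RG(X,\Omega^{\ge1})\oplus\prod_p\mathsf L_p
\xrightarrow{\ (\mathrm{can},\,-\dlog)\ }\prod_p\mathsf F_p\Bigr).
\]
In particular, if $p$ is nilpotent on $S$, they are classified by $\Rlim_r\RG(X,\cQ_r)[-1]$.

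If $S$ is flat over $\Z$, one may replace $\cQ_m$ in the definition of $\mathsf L_p$ by the sheaf of logarithmic forms $\Omega^1_{\log}=\operatorname{im}(\dlog\colon\cO^\times\to\Omega^1)$ on $X/p^m$.
\end{mainthm}

Over $\Q$ the two products vanish, and Theorem \ref{A} is the theorem of Beilinson and Bernstein. Over a perfect field of characteristic $p$, or any perfect $\Fp$-scheme, $X$ is reduced and $\cO^{[r]}=\cO^{p^r}$. Then $\cQ_r$ is the cone of $p^r$ on $\cO^\times$, and we recover Mundinger's theorem.

For proper schemes the answer has a syntomic form. Let $(R,\fm)$ be a complete Noetherian local ring whose residue field $k$ has characteristic $p$. For $X$ smooth over $R$, put $X_n=X\otimes R/\fm^{n+1}$ and $\fX=(X_n)_n$. For a system $\cF$ of sheaves or complexes on the $X_n$, put
\[
\hRG(\cF)=\Rlim_n\RG(X_n,\cF)^\wedge_p,
\]
with cohomology groups $\widehat H^i(\cF)$. Define absolute and relative syntomic cohomology by
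\[
\RG(\fX,\Z_p(1))=\hRG(\cO^\times)[-1],
\qquad
\RG(\fX/R,\Z_p(1))=\hRG(\cO^\times/\cC^\times)[-1].
\]

\begin{mainthm}\label{B}
If $X$ is smooth and proper over $R$, then $\RG(\fX/R,\Z_p(1))$ classifies tdo's on $X/R$. Thus
\[
\Tw(X/R)\cong H^2(\fX/R,\Z_p(1)),
\]
and there is an exact sequence
\[
\widehat H^1(\cC^\times)\to H^2(\fX,\Z_p(1))\to\Tw(X/R)\to
\widehat H^2(\cC^\times)\to H^3(\fX,\Z_p(1)).
\]
If $R$ is Artinian and $k$ is algebraically closed, then $\widehat H^i(\cC^\times)=H^i(X_0,1+\fm)$, with constant coefficients.
\end{mainthm}

Here $p=2$ is allowed, $k$ may be imperfect, $R$ may be ramified, and nothing is assumed about Frobenius. The sequence describes the kernel and cokernel of the comparison map from syntomic cohomology. Example \ref{ex:curves} shows that $\Tw$ can differ from both of the groups found in \cite[Theorem 3.11]{Mu}.

Finally, let $k$ be algebraically closed, $W=W(k)$ and $K=W[1/p]$. For $X$ smooth and proper over $W$, the space $H^i=H^i_{\rm dR}(X_K/K)$ has a Hodge filtration $F^\bullet$ and a crystalline Frobenius $\varphi$. Let $H^i_0$ be its slope zero part, and put
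\[
V^i=(H^i)^{\varphi=p}\oplus H^i_0\subset H^i .
\]

\begin{mainthm}\label{C}
There is an exact sequence
\[
0\to H^1/(F^1H^1+V^1)\to\Tw(X/W)\otimes\Q\to F^1H^2\cap V^2\to0,
\]
in which the surjection takes the de Rham class of the generic fibre. In particular, a class in $\Tw(X_K/K)=F^1H^2$ has a positive multiple that extends to a tdo on $X/W$ if and only if it lies in $V^2$.
\end{mainthm}

\subsection*{Method and credit}
The description of tdo's by the infinitesimal groupoid is due to Gaitsgory and Rozenblyum \cite[\S6]{GR} and, in this setting, to Mundinger \cite[\S2.2]{Mu}. We reprove it in the form we need. Approximating that groupoid by Frobenius descent goes back to Katz \cite[Theorem 1.3]{Gi} and Ogus \cite{Og}, and was carried out with a lift of Frobenius in \cite{Be,Mu}. The canonical subrings $\cO^{[r]}$ make a lift unnecessary. To pass from one prime to a general base we use an arithmetic fracture argument, based on an explicit map to $\Omega^{\ge1}$ that is an isogeny at each sufficiently large finite order. Theorem \ref{B} is modelled on the complex analytic identity $\cO^\times/\mathbb C^\times\cong\Omega^1_{\rm closed}$.

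\subsection*{Conventions}
Decomposing $X$, we assume that it has constant relative dimension $e$. \emph{Coordinates} are an \'etale map $(t_1,\dots,t_e)\colon X\to\mathbb A^e_S$; they exist locally. We identify \'etale sites along universal homeomorphisms.

A tower is \emph{pro-zero} if each term receives the zero map from a later term. A \emph{pro-isomorphism} is a map of towers with pro-zero kernel and cokernel. A degreewise pro-isomorphism of towers of complexes in nonnegative degrees induces an isomorphism on $\Rlim$. The functor $\Rlim$ commutes with $\RG$ and with restriction to open subsets. We often use the following elementary fact:
\begin{equation}\label{eq:cong}
\text{if $p^m=0$ in a commutative ring and $a\equiv b \bmod p$, then $a^{p^m}=b^{p^m}$.}
\end{equation}

\section{The complex of twistings}\label{s:complex}

Let $D$ be a Zariski sheaf of rings with a homomorphism $\cO_X\to D$ such that $\cO_S$ is central. Set $D_{\le-1}=0$ and
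\[
D_{\le i}=\{P:[P,a]\in D_{\le i-1}\text{ for all }a\in\cO\}.
\]
Following \cite[Definition 2.2]{Mu}, $D$ is a \emph{tdo} if this filtration is exhaustive, $\cO\to D_{\le0}$ is an isomorphism, and iterated commutators identify $\gr_iD$ with the dual of $\Sym^i\Omega^1$.

Let $\cP^n$ be the sheaf of functions $g(x_0,\dots,x_n)$ on the formal neighbourhood of the diagonal in $X^{n+1}$, where products are over $S$. Let $\cJ\subset\cP^n$ be the ideal of the diagonal. In coordinates,
\[
\cP^n/\cJ^N=\cO[\xi]/(\xi)^N,\qquad
\xi_{ij}=t_i(x_j)-t_i(x_0)\quad(1\le i\le e,\ 1\le j\le n).
\]
These rings are cosimplicial in $n$. The groups
\[
\cG^n=1+\cJ,\qquad \cG^n_N=(1+\cJ)/(1+\cJ^N)
\]
therefore form complexes $\cG$ and $\cG_N$ of \'etale sheaves, which vanish in degree zero. Write $\partial$ for their differential.

Each $\cG^n_N$ has a finite filtration whose graded pieces are the vector bundles
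\[
\cJ^j/\cJ^{j+1}=\Sym^j\bigl((\Omega^1)^{\oplus n}\bigr),\qquad 1\le j<N,
\]
compatibly with base change. So on affines the $\cG^n_N$ have no higher cohomology, and their transition maps are surjective on sections. Hence $\cG=\Rlim\cG_N$. Define
\[
\cT(X/S)=\RG(X,\cG)=\Rlim_N\RG(X,\cG_N).
\]
We write $\cT(X)$ when the base is clear. There is a natural map of complexes
\[
\delta\colon(\cO^\times/\cC^\times)[-1]\to\cG,\qquad u\mapsto u(x_1)/u(x_0).
\]

\begin{prop}[cf.\ \cite{GR,Mu}]\label{p:class}
For every smooth $X\to S$, the complex $\cT(X/S)$ classifies tdo's.
\end{prop}

\begin{proof}
Given a tdo $D$, let $L_N$ be the dual of the left $\cO$-module $D_{\le N-1}$. It is a module over $\cP^1/\cJ^N$. Locally choose $l\in L_N$ with $l(1)=1$. On graded pieces, the map $\cP^1/\cJ^N\to L_N$, $g\mapsto gl$, is the commutator isomorphism $\Sym^i\Omega^1\to(\gr_iD)^\vee$. Thus $L=\varprojlim L_N$ is an invertible $\cP^1$-module, and evaluation at $1$ gives $\varepsilon\colon L/\cJ L\cong\cO$. Conversely, such a pair $(L,\varepsilon)$ gives a bimodule $D=\varinjlim(L/\cJ^NL)^\vee$ with the required filtration and symbols. The pair is equivalent to the $\cG^1$-torsor $E$ of generators $l$ with $\varepsilon(l)=1$. Such torsors are trivial on affines, so the Zariski and \'etale notions agree.

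The pairing $\langle P\otimes Q,l\otimes l'\rangle=P(l\cdot Q(l'))$ makes $L_M\otimes_\cO L_N$ dual to $D_{\le M-1}\otimes_\cO D_{\le N-1}$. So a bimodule map $D\otimes_\cO D\to D$ is the same as a $\cP^2$-linear map
\[
\mu\colon L_{02}\to L_{01}\otimes L_{12},
\]
where subscripts denote pullback along projections. The condition $1\cdot1=1$ says that, for $l\in E$,
\[
l_{01}\otimes l_{12}=c(l)\,\mu(l_{02})\quad\text{with }c(l)\in\cG^2 .
\]
We have $c(gl)=\partial g\cdot c(l)$. Associativity says that $c=c(l)$ satisfies
\[
c(x_1,x_2,x_3)\,c(x_0,x_1,x_3)=c(x_0,x_2,x_3)\,c(x_0,x_1,x_2).
\]
Setting $x_0=x_1=x_2$, or $x_1=x_2=x_3$, gives $c(x,x,y)=c(x,y,y)=1$. So the unit axioms follow automatically.

Thus tdo's are equivalent to $\cG^1$-torsors with an equivariant map to $\ker(\cG^2\to\cG^3)$. These form the Picard stack of the two-term complex $\tau_{\le2}\cG$ \cite[\S1.4]{De}. Its groupoid of global sections is that of $\tau_{\le2}\RG(X,\cG)$.
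\end{proof}

We will use the following d\'evissage twice. Fix a chain $S_1\subset S_2\subset\cdots$ of closed subschemes of $S$. If $\cF$ is a vector bundle, $\cG_N$ or $\Omega^{\ge1}$, let $\cF_n$ be the corresponding object on $X\times_SS_n$, and put
\[
\Psi(\cF)=\fib\bigl(\RG(X,\cF)\to\Rlim_n\RG(X\times_SS_n,\cF_n)\bigr).
\]

\begin{lemma}\label{l:dev}
Suppose that the cohomology groups of $\Psi(\cE)$ are zero (respectively, $\Q$-vector spaces) for every vector bundle $\cE$. Then the same holds for $\Psi(\cG_N)$ and $\Psi(\Omega^{\ge1})$.
\end{lemma}

\begin{proof}
Both classes of abelian groups are closed under kernels, cokernels and extensions. Each term of either complex has a finite filtration by vector bundles, compatible with base change. Only the terms of degree at most $i+1$ affect $H^i\Psi$.
\end{proof}

\section{The de Rham class and arithmetic gluing}

On $X^{n+1}$ the de Rham differential is a sum $d_0+\dots+d_n$, where $d_i$ differentiates in $x_i$. The $d_i$ anticommute and have square zero. Let $\Delta$ be the diagonal. For $n\ge1$ define homomorphisms $\pi_n\colon\cJ\to\Omega^n$ and $\kappa_n\colon\cG^n\to\Omega^n$ by
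\[
\pi_n(g)=\Delta^*(d_1\cdots d_ng),\qquad
\kappa_n(g)=\Delta^*\bigl(d_1\cdots d_{n-1}(g^{-1}d_ng)\bigr).
\]
The first is the classical map from Alexander--Spanier cochains to forms. Each $d_i$ lowers the order of vanishing along $\Delta$ by at most one. Hence $\pi_n$ kills $\cJ^{n+1}$ and $\kappa_n$ kills $1+\cJ^{n+1}$.

Both are maps of complexes. Indeed, for $i\ge1$ the coface $\partial^ig$ is independent of $x_i$, so $\kappa_{n+1}(\partial^ig)=0$. For the remaining coface,
\[
\kappa_{n+1}(\partial^0g)=\Delta^*\bigl(d_0d_1\cdots d_{n-1}(g^{-1}d_ng)\bigr)=d\kappa_n(g),
\]
because each of $d_1,\dots,d_n$ kills $d_1\cdots d_{n-1}(g^{-1}d_ng)$. The proof for $\pi$ is the same. For $N>e$ we obtain
\[
\kappa\colon\cG_N\to\Omega^{\ge1},\qquad\text{with}\quad\kappa\circ\delta=\dlog ,
\]
compatibly with base change. We call $\kappa[D]\in H^2(X,\Omega^{\ge1})$ the \emph{de Rham class} of a tdo $D$.

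Up to sign, this is the Beilinson--Bernstein class of $D_{\le1}$. Indeed, in the notation of Proposition \ref{p:class}, the kernel of $l$ splits the symbol map $D_{\le1}\to T_{X/S}$, and this splitting has curvature $-\kappa_2(c(l))$. Replacing $l$ by $gl$ changes the splitting by $-\kappa_1(g)$.

\begin{lemma}\label{l:isog}
Let $N>e$, and let $C_N$ be the cone of $\kappa\colon\cG_N\to\Omega^{\ge1}$. The sheaf $\mathcal H^i(C_N)$ is killed by a positive integer depending only on $i$, $N$ and $e$.
\end{lemma}

\begin{proof}
Call a map of complexes an \emph{isogeny} if its kernel and cokernel on each $\mathcal H^i$ are killed by such an integer. Isogenies are stable under composition and extension. We may work in coordinates.

We first show that $\pi\colon\cJ/\cJ^N\to\Omega^{\ge1}$ is an isogeny. It sends $\cJ^j$ into $\Omega^{\ge j}$. Let $A^\bullet$ be the cosimplicial group spanned by the formal differences $t_i(x_a)-t_i(x_b)$. Each $A^n$ is free of rank $en$, and the normalized complex of $A^\bullet$ is $\Z^e[-1]$. The $j$th graded piece of $\pi$ is obtained by tensoring $\cO$ with a map
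\[
\Sym^jA^\bullet\to(\textstyle\bigwedge^j\Z^e)[-j]
\]
that does not depend on $X$ or $S$.

By the Eilenberg--Zilber theorem, the rational cohomology of the source is concentrated in degree $j$ and has dimension $\binom ej$. The cup product cocycle $\prod_{a=1}^j\bigl(t_{i_a}(x_a)-t_{i_a}(x_{a-1})\bigr)$ maps to $dt_{i_1}\wedge\dots\wedge dt_{i_j}$. So the map is surjective on rational cohomology, and hence is a rational quasi-isomorphism. Its cone is a complex of finitely generated free groups with finite cohomology groups. By universal coefficients, each graded piece of $\pi$ is an isogeny, and so is $\pi$.

Next define
\[
\lambda\colon\cG_N\to\cJ/\cJ^N,\qquad
\lambda(1+y)=\sum_{j=1}^{N-1}(-1)^{j-1}\frac{N!}{j}\,y^j .
\]
This is a homomorphism: the required identity can be checked in the torsion-free ring $\Z[y,y']/(y,y')^N$, where $\lambda=N!\log$. It commutes with the cofaces. On graded pieces it is multiplication by $N!$, so it is an isogeny.

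We have $d_n\lambda(g)\equiv N!\,g^{-1}d_ng$ modulo $\cJ^{N-1}$. Only the degrees $n\le e<N$ matter, so $\pi\circ\lambda=N!\,\kappa$. Therefore $N!\,\kappa$ is an isogeny, and so is $\kappa$.
\end{proof}

\begin{prop}\label{p:glue}
If $S$ has bounded torsion, the following square is homotopy cartesian:
\[
\begin{CD}
\cT(X)@>>>\prod_p\Rlim_m\cT(X/p^m)\\
@V\kappa VV @VV\kappa V\\
\RG(X,\Omega^{\ge1})@>>>\prod_p\mathsf F_p .
\end{CD}
\]
\end{prop}

\begin{proof}
By the Chinese remainder theorem, the right column is the derived limit over the schemes $X/n!$. Take $S_n=S/n!$ in the definition of $\Psi$. Since limits commute, it suffices to prove $\Psi(C_N)=0$ for each $N>e$.

Let $\cE$ be a vector bundle. Then $\Psi(\cE)=\Rlim_n\RG(X,n!\,\cE)$. Consider the tower with all terms $\cE$, whose transition map from level $n'$ to level $n$ is multiplication by $n'!/n!$. Multiplication by $n!$ maps it onto the tower $(n!\,\cE)_n$, with kernel $(\cE[n!])_n$.

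This kernel is pro-zero. Indeed, by flatness, $\cE$ has bounded $p$-power torsion for each $p$. The map $\cE[n'!]\to\cE[n!]$ kills the $p$-primary part for every $p>n$. For $n'$ large it also kills the $p$-primary part for the finitely many $p\le n$. It follows that
\[
\Psi(\cE)=R\mathrm{Hom}_\Z(\Q,\RG(X,\cE)).
\]
By Lemma \ref{l:dev}, each $H^i\Psi(C_N)$ is a $\Q$-vector space.

On the other hand, Lemma \ref{l:isog} gives the same bounds on $X$ and on all the $X/n!$. The hypercohomology spectral sequence and the Milnor sequence then show that each $H^i\Psi(C_N)$ is killed by a positive integer. So it is zero.
\end{proof}

\section{Descent without a lift of Frobenius}

In the next two statements, $S$ is any scheme on which $p^m=0$.

\begin{lemma}\label{l:B}
Suppose that $S=\Spec R$ and that $X$ has coordinates. There is a decreasing sequence of sheaves of $\cC$-subalgebras $\cB_r\subset\cO$, with strictly henselian local stalks, such that:
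\begin{enumerate}
\item[(a)] $t_i^{p^r}\in\cB_r$, and $\cO$ is free over $\cB_r$ on the monomials $t^\alpha$ with $0\le\alpha_i<p^r$;
\item[(b)] $\cO^{[r+m]}\subset\cB_r\subset\cO^{[r]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_r=R[t_1^{p^r},\dots,t_e^{p^r}]$. The map $\Spec A_0\to\Spec A_r$ is finite free and a universal homeomorphism. By topological invariance of the \'etale site, each $U$ \'etale over $X$ is, functorially, the base change of a scheme $U_r$ \'etale over $A_r$. Set $\cB_r(U)=\cO(U_r)$. The stalks are strict henselizations of $A_r$. This gives everything except (b).

Write a local section of $\cO$ as $a=\sum b_\alpha t^\alpha$ with $b_\alpha\in\cB_r$. Modulo $p$, the power $a^{p^r}$ is congruent to $\sum b_\alpha^{p^r}t^{p^r\alpha}\in\cB_r$. By \eqref{eq:cong}, $a^{p^{r+m}}\in\cB_r$. This is the first inclusion.

If $B$ is \'etale over $A_r$, the relative Frobenius of $B/p$ over $A_r/p$ is an isomorphism. So $B=A_r[b^{p^r}:b\in B]+pB$. Since $p$ is nilpotent, $B=A_r[b^{p^r}:b\in B]$. This is the second inclusion.
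\end{proof}

The $\cB_r$ depend on the coordinates, but by (b) their tower is pro-isomorphic to the canonical tower $(\cO^{[r]})_r$.

In $\cP^1/\cJ^{p^s}$ we have $a(x_1)^{p^s}\equiv a(x_0)^{p^s}$ modulo $p$. By \eqref{eq:cong}, $b(x_1)=b(x_0)$ in this ring for all $b\in\cO^{[s+m]}$. So $\delta$ induces a map of towers $\cQ_{s+m}[-1]\to\cG_{p^s}$.

\begin{prop}\label{p:nilp}
This map induces an isomorphism $\Rlim_r\RG(X,\cQ_r)[-1]\cong\cT(X/S)$.
\end{prop}

\begin{proof}
We show that $\Rlim_s\cQ_{s+m}[-1]\to\Rlim_s\cG_{p^s}$ is an isomorphism in the derived category of sheaves. This is a local statement, so we may use Lemma \ref{l:B}.

Let $\cA_r^n$ be the $(n+1)$-fold tensor power of $\cO$ over $\cB_r$. By (a),
\[
\cA_r^n=\cO[\xi]/I_r,\qquad
I_r=\bigl((t_i+\xi_{ij})^{p^r}-t_i^{p^r}\bigr)_{i,j}.
\]
Since $\xi_{ij}^{p^r}\in I_r+(p)$, we have $\xi_{ij}^{mp^r}\in I_r$. So, for fixed $n$, the ideal $I_r$ contains a power of $(\xi)$.

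Because $\cB_{s+m}\subset\cO^{[s+m]}$, the formula $a_0\otimes\dots\otimes a_n\mapsto\prod a_j(x_j)$ defines a map of cosimplicial rings $\cA^\bullet_{s+m}\to\cP^\bullet/\cJ^{p^s}$. In degree $n$ it is the quotient map
\[
\cO[\xi]/I_{s+m}\to\cO[\xi]/(\xi)^{p^s}.
\]
By the previous paragraph it is a pro-isomorphism in each degree. Let $\mathcal K_r$ be the complex whose $n$th term is the kernel of the multiplication map $(\cA_r^n)^\times\to\cO^\times$. We get a commutative square
\[
\begin{CD}
(\cO^\times/\cB_{s+m}^\times)[-1]@>\delta>>\mathcal K_{s+m}\\
@VVV @VVV\\
\cQ_{s+m}[-1]@>\delta>>\cG_{p^s}.
\end{CD}
\]
The right map is a degreewise pro-isomorphism, and so is the left map, by (b). It remains to show that the top map is a quasi-isomorphism.

Let $B\to A$ be a stalk of $\cB_r\to\cO$. It is a finite free cover. The ring $B$ is strictly henselian local. So are all the tensor powers of $A$ over $B$, since they are nilpotent thickenings of $A$. Flat and \'etale cohomology of $\mathbb G_m$ agree \cite[Th\'eor\`eme 11.7]{Gr}, so $\mathbb G_m$ has no higher flat cohomology on any of these rings. The \v Cech spectral sequence of the cover now shows that $(\cA_r^\bullet)^\times$ is a resolution of $\cB_r^\times$.

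The complex $(\cA_r^\bullet)^\times$ surjects onto the complex of the constant cosimplicial sheaf $\cO^\times$, with kernel $\mathcal K_r$. So $\mathcal K_r$ has cohomology only in degree one. The connecting map, which is $\delta$, identifies that cohomology with $\cO^\times/\cB_r^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $p$. For $p^s>e$ we have maps of complexes on $X/p^m$,
\[
\cQ_{s+m}[-1]\xrightarrow{\ \delta\ }\cG_{p^s}\xrightarrow{\ \kappa\ }\Omega^{\ge1}.
\]
They commute with the transition maps in $m$ and $s$, and their composite is $\dlog$. Take cohomology, then the limit over $s$, then the limit over $m$. The pairs $(m,m)$ are cofinal among the pairs $(m,r)$ with $r\ge m$. So Proposition \ref{p:nilp} identifies $\Rlim_m\cT(X/p^m)$ with $\mathsf L_p$, and identifies $\kappa$ with $\dlog$. Propositions \ref{p:class} and \ref{p:glue} now give the classification.

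Suppose that $S$ is flat over $\Z$. On $X/p^m$ the map $\dlog\colon\cQ_m\to\Omega^1_{\log}$ is surjective, and its kernel consists locally of classes of units $u$ with $du=0$. We show that the kernel at level $2m$ maps to zero at level $m$.

On $X/p^{2m}$, write such a unit as $u=\sum b_\alpha t^\alpha$ in the basis of Lemma \ref{l:B}, with $b_\alpha\in\cB_{2m}\subset\cO^{[2m]}$. Then $db_\alpha=0$. Applying $t_i\,\partial/\partial t_i$ gives $\alpha_ib_\alpha=0$ for all $i$ and $\alpha$. By flatness over $\Z/p^{2m}$, we have $b_\alpha\in p^m\cO$ unless $p^m$ divides every $\alpha_i$. So the reduction of $u$ modulo $p^m$ lies in $\cO^{[m]}$, and the same holds for $u^{-1}$. Thus $\dlog$ is a pro-isomorphism, which proves the last assertion.
\end{proof}

\section{Proper schemes: proof of Theorem \ref{B}}

We start over a field. The first lemma is essentially Ogus's computation of infinitesimal cohomology \cite{Og}.

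\begin{lemma}\label{l:add}
Let $Y$ be smooth and proper over a field $k$ of characteristic $p$. For every $k$-vector space $E$, the map
\[
\RG(Y,E\otimes_k\cC)\to\Rlim_r\RG(Y,E\otimes_k\cO^{[r]})
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Relative Frobenius identifies $\cO^{[r]}$ with the structure sheaf of the Frobenius twist $Y^{(r)}$. Cohomology commutes with direct sums. So it suffices to show that
\[
H^i(Y,\cC)\to\bigl(H^i(Y^{(r)},\cO)\bigr)_r
\]
is a pro-isomorphism of $k$-vector spaces.

Both sides commute with extension of scalars to $\bar k$. This is clear on the right. On the left, for the separable closure $k^s$, it follows from Hochschild--Serre and additive Hilbert 90, applied to the semilinear Galois module $H^i(Y_{k^s},\cC)$. Over $k^s$ the group is $H^i(Y_{k^s},\Fp)\otimes k^s$, and $H^i(-,\Fp)$ is unchanged by purely inseparable extension.

So let $k$ be algebraically closed. The tower is now the finite-dimensional space $H=H^i(Y,\cO)$ with Frobenius $F$ as transition map. Write $H=H_s\oplus H_{\rm nil}$, with $F$ bijective on $H_s$ and nilpotent on $H_{\rm nil}$. The map $F-1$ is surjective on $H$, and its kernel is an $\Fp$-form of $H_s$. By the Artin--Schreier sequence, $H^i(Y,\cC)=H^i(Y,\Fp)\otimes k$ maps isomorphically onto $H_s$ at every level. The remaining tower $H_{\rm nil}$ is pro-zero.
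\end{proof}

Call a map of complexes a \emph{$p$-adic equivalence} if it becomes an isomorphism after $\otimes^L\Z/p$, or equivalently after derived $p$-completion.

\begin{lemma}\label{l:mult}
For $Y$ as in Lemma \ref{l:add}, the map $\RG(Y,\cC^\times)\to\Rlim_r\RG(Y,(\cO^{[r]})^\times)$ is a $p$-adic equivalence.
\end{lemma}

\begin{proof}
Let $\cR$ be $\cC$ or one of the $\cO^{[r]}$. It is reduced, so $\cR^\times$ has no $p$-torsion. There are exact sequences, natural in $\cR$,
\begin{gather*}
0\to\cR\xrightarrow{\,a\mapsto a^p\,}\cR\xrightarrow{\,d\,}d\cR\to0,\\
0\to\cR^\times/p\xrightarrow{\,\dlog\,}\Omega^1_{\cR/\Fp}
\xrightarrow{\,1-C^{-1}\,}\Omega^1_{\cR/\Fp}/d\cR\to0 .
\end{gather*}
Here $d$ is the absolute differential and $C^{-1}(a\,\dlog b)=a^p\,\dlog b$. For the structure sheaf of a smooth $\Fp$-scheme these are Cartier's sequences; see \cite[III.4.14]{Mi} for the logarithmic one, in its equivalent form on closed forms. They hold for $\cR$ because its stalks are filtered colimits of strict henselizations of smooth $\Fp$-schemes. This uses only that the field $k$ is a filtered union of smooth $\Fp$-algebras.

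Call a functor $\Phi$ of $\cR$ \emph{good} if $\RG(Y,\Phi(\cC))\to\Rlim_r\RG(Y,\Phi(\cO^{[r]}))$ is an isomorphism. The functor $\cR$ is good by Lemma \ref{l:add}. Hence $d\cR$ is good. Next, $\Omega^1_{\cC/\Fp}=\Omega^1_{k/\Fp}\otimes_k\cC$, and smoothness gives exact sequences
\[
0\to\Omega^1_{k/\Fp}\otimes_k\cO^{[r]}\to\Omega^1_{\cO^{[r]}/\Fp}\to\Omega^1_{Y^{(r)}/k}\to0 .
\]
The transition maps on the last term are zero. So $\Omega^1_{\cR/\Fp}$ is good, by Lemma \ref{l:add} with $E=\Omega^1_{k/\Fp}$. It follows that $\Omega^1_{\cR/\Fp}/d\cR$ is good, and then that $\cR^\times/p$ is good. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\cM_X=\cO^\times/\cC^\times$. Suppose first that $R$ is Artinian, with $p^mR=0$. We show by induction on the length of $R$ that
\[
\theta_X\colon\RG(X,\cM_X)\to\Rlim_r\RG(X,\cQ_r)
\]
is a $p$-adic equivalence. For a field this is Lemma \ref{l:mult}.

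Otherwise choose $0\ne z\in\fm$ with $z\fm=0$, and put $X'=X\otimes R/z$. Write $\cO_0$ and $\cC_0$ for the sheaves on $X_0$. By flatness, $a\mapsto1+za$ identifies $\cO_0$ with the kernel of $\cO_X^\times\to\cO_{X'}^\times$. It likewise identifies $\cC_0$ with the kernel of $\cC_X^\times\to\cC_{X'}^\times$. The map $\cO_X^{[r]}\to\cO_{X'}^{[r]}$ is surjective with nilpotent kernel, so it is surjective on units. We obtain a map of exact sequences
\[
\begin{CD}
0@>>>\cO_0/\cC_0@>>>\cM_X@>>>\cM_{X'}@>>>0\\
@. @VVV @VVV @VVV\\
0@>>>\cO_0/\cE_r@>>>\cQ_{r,X}@>>>\cQ_{r,X'}@>>>0,
\end{CD}
\]
where $\cE_r=\{a\in\cO_0:za\in\cO_X^{[r]}\}$.

Clearly $\cO_0^{[r]}\subset\cE_r$. We claim that $\cE_{r+m}\subset\cO_0^{[r]}$. Given $a\in\cE_{r+m}$, lift it locally to $\tilde a=\sum b_\alpha t^\alpha$ in the basis of Lemma \ref{l:B}, with $b_\alpha\in\cB_r$. Then $z\tilde a\in\cO^{[r+m]}\subset\cB_r$, which forces $z\tilde a=zb_0$. So $a$ is the reduction of $b_0\in\cO^{[r]}$, as claimed.

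Thus $(\cO_0/\cO_0^{[r]})_r\to(\cO_0/\cE_r)_r$ is a pro-isomorphism. By Lemma \ref{l:add}, the left column of the diagram induces an isomorphism on $\Rlim\RG$. This completes the induction.

The target of $\theta_X$ is derived $p$-complete, because $p^r$ kills $\cQ_r$. By Proposition \ref{p:nilp}, $\delta$ therefore induces an isomorphism
\begin{equation}\label{eq:artin}
\RG(X,\cM_X)^\wedge_p[-1]\cong\cT(X/R).
\end{equation}

Now let $R$ be complete. For a vector bundle $\cE$ on $X$, the complex $\RG(X,\cE)$ is perfect and commutes with derived base change. Hence it equals $\Rlim_n\RG(X_n,\cE|_{X_n})$. Apply Lemma \ref{l:dev} and pass to the limit over $N$. This gives $\cT(X)=\Rlim_n\cT(X_n)$. The isomorphisms \eqref{eq:artin} for the $X_n$ are compatible, since all are induced by $\delta$. Hence $\cT(X/R)\cong\RG(\fX/R,\Z_p(1))$.

The exact sequence comes from $1\to\cC^\times\to\cO^\times\to\cM\to1$. If $R$ is Artinian and $k=\bar k$, then $\cC^\times$ is the constant sheaf $R^\times$. This group is an extension of the uniquely $p$-divisible group $k^\times$ by the group $1+\fm$, which is killed by a power of $p$. The last assertion follows.
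\end{proof}

\section{Integral models: proof of Theorem \ref{C}}

Let $X$ be smooth and proper over $W=W(k)$, with $k=\bar k$. We use two results of Illusie \cite[II.5]{Il}; for the second, see also \cite[\S7.3]{BL}.
\begin{enumerate}
\item[(i)] The natural map identifies $H^i(X_0,\Q_p)$ with $(H^i)^{\varphi=1}$. Hence it identifies $H^i(X_0,\Q_p)\otimes_{\Q_p}K$ with $H^i_0$.
\item[(ii)] The $p$-completed crystalline first Chern class identifies $H^i(X_0,\Z_p(1))[1/p]$ with $(H^i)^{\varphi=p}$.
\end{enumerate}

On each $X_n$ put $\Lambda=1+p\cC$, and consider the complexes in degrees $0$ and $1$
\[
\cN=[\Lambda\to\cO^\times],\qquad \cN'=[1+p\cO\to\cO^\times].
\]
We have $\cN'\simeq\cO_{X_0}^\times[-1]$, so $\hRG(\cN')=\RG(X_0,\Z_p(1))$. Since $\cC^\times/\Lambda$ is uniquely $p$-divisible, Theorem \ref{B} gives $\hRG(\cN)=\cT(X/W)$.

The divided powers on $(p)$ define $\log\colon1+p\cO\to\cO$ for every $p$. It restricts to an isomorphism $1+p^2\cO\to p^2\cO$, so its kernel and cokernel are killed by $p^2$. The same holds for $\log\colon\Lambda\to\cC$.

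The map $(\log,\dlog)\colon\cN'\to\Omega^\bullet$ represents the crystalline Chern class, up to sign (cf.\ \cite[\S3]{BO}). To see this, let $(\mathcal D^j,\mathcal I^j)$ be the divided power envelope of $X_0$ in $X_n^{j+1}$, compatible with the divided powers on $(p)$. Totalize over $j$ the maps
\[
(\log,\dlog)\colon[1+\mathcal I^j\to(\mathcal D^j)^\times]\to\Omega^\bullet_{\mathcal D^j}.
\]
Projecting the target to forms of degree zero gives the definition of the Chern class in the \v Cech--Alexander complex. Projecting to $j=0$ gives our map. These two projections are the quasi-isomorphisms that compare crystalline and de Rham cohomology.

Now consider the map of exact sequences of complexes
\[
\begin{CD}
0@>>>\cN@>>>\cN'\oplus\Lambda@>>>1+p\cO@>>>0\\
@. @V{\dlog}VV @V{\gamma}VV @V{\log}VV\\
0@>>>\Omega^{\ge1}@>>>\Omega^\bullet@>>>\cO@>>>0 .
\end{CD}
\]
In degree zero the top maps are $a\mapsto(a,a)$ and $(v,a)\mapsto v/a$, and $\gamma(v,a)=\log v-\log a$. In degree one, $\gamma=\dlog$.

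Apply $\hRG$ and invert $p$. The right vertical map becomes an isomorphism, so the left square becomes homotopy cartesian. Its left vertical map is the de Rham class, because $\kappa\delta=\dlog$. By formal functions and Hodge degeneration for $X_K$, its bottom map is $F^1H^i\hookrightarrow H^i$ on cohomology.

By (ii), $\gamma$ identifies $\widehat H^i(\cN')[1/p]$ with $(H^i)^{\varphi=p}$. Since $\RG(X_0,\Z_p)$ is a perfect complex, the logarithm gives
\[
\widehat H^i(\Lambda)[1/p]\cong\widehat H^i(\cC)[1/p]=H^i(X_0,\Q_p)\otimes_{\Q_p}K .
\]
By (i), $\gamma$ identifies this space with $H^i_0$. The Mayer--Vietoris sequence of the square is therefore
\[
F^1H^1\oplus V^1\to H^1\to\Tw(X/W)[1/p]\to F^1H^2\oplus V^2\to H^2 .
\]
Since $\Tw(X/W)$ is a $\Z_p$-module, this is the exact sequence of Theorem \ref{C}. The final assertion follows because $\kappa$ commutes with base change and is an isomorphism over $K$, by Proposition \ref{p:glue}. \qed

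\section{Examples}

Let $X$ be smooth and proper over an Artinian local ring $R$ with perfect residue field of characteristic $p$. Put $\cU=(1+\fm\cO)/(1+\fm\cC)$. This sheaf is an iterated extension of copies of $\cO_0/\cC_0$. Theorem \ref{B} gives a triangle
\begin{equation}\label{eq:red}
\RG(X_0,\cU)[-1]\to\cT(X/R)\to\RG(X_0,\Z_p(1)).
\end{equation}

\begin{example}[Curves of any $p$-rank]\label{ex:curves}
Let $k=\bar k$, and let $X/R$ be a smooth proper connected curve with Jacobian $J$ and $p$-rank $\sigma$. Let $\widehat J^{\rm mult}$ be the multiplicative part of the formal group $\widehat J$. Then there is an exact sequence
\[
T_pJ(k)\to\widehat J(R)/\widehat J^{\rm mult}(R)\to\Tw(X/R)\to\Z_p\to0 .
\]

Indeed, $H^1(X_0,\Z_p(1))=T_pJ(k)$ and $H^2(X_0,\Z_p(1))=\Z_p$. The sheaves $1+\fm$ and $1+\fm\cO$ have no cohomology above degree one. So $H^2(\cU)=0$, and $H^1(\cU)$ is the cokernel of
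\[
(1+\fm)^\sigma\cong H^1(X_0,1+\fm)\to H^1(X,1+\fm\cO)=\widehat J(R).
\]
This map is functorial in Artinian local $R$-algebras with residue field $k$. It therefore comes from a homomorphism $\widehat{\mathbb G}_m^\sigma\to\widehat J$. On tangent spaces it is the injection $H^1(X_0,\Fp)\otimes k\to H^1(X_0,\cO)$. So it is a closed immersion, and its image is $\widehat J^{\rm mult}$, which has dimension $\sigma$. Now apply \eqref{eq:red}.

Take $R=W_2(k)$. Let $E$ be the canonical lift of an ordinary elliptic curve. Its $p$-power torsion points lift compatibly, so $\widehat E(R)\neq0$ injects into $H^2(E,\Z_p(1))$. By the sequence above it dies in $\Tw(E/R)$. If $E'$ lifts a supersingular curve, then $\widehat{E'}(R)\ne0$ is the kernel of $\Tw(E'/R)\to\Z_p$. Both curves are retracts of $X=E\times E'$. So neither of the maps
\[
H^2(X,\Z_p(1))\to\Tw(X/R)\to H^2(X_0,\Z_p(1))
\]
is injective. The two curves also show that the hypothesis on $H^1(X_0,\cO)$ in \cite[Theorem 3.11]{Mu} is needed even for isomorphism classes, contrary to \cite[Remark 3.12]{Mu}.
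\end{example}

\begin{example}[A global base]
Let $L$ be a number field, $R=\cO_L[1/M]$, and $X=\mathbb P^e_R$ with $e\ge1$. Then
\[
\Tw(X/R)=\Z[1/M],\qquad\text{whereas}\qquad\Tw(X_L/L)=L .
\]

Indeed, using the class of $\cO(1)$ as a basis, we have $H^2(X,\Omega^{\ge1})=R$. For $p\nmid M$ we have $H^1(\mathsf F_p)=0$ and $H^2(\mathsf F_p)=\prod_{v\mid p}R_v$, where $R_v$ is the completion at $v$. By Lemma \ref{l:add}, $\cO/\cC$ has no cohomology on projective space over a finite field. So \eqref{eq:red} gives $H^2(\mathsf L_p)=\prod_{v\mid p}\Z_p$, with the same basis.

By Theorem \ref{A}, $\Tw(X/R)$ is the group of $a\in R$ that lie in $\Z_p\subset R_v$ for every $p\nmid M$ and every $v\mid p$. For such an $a$, almost all primes split completely in $\Q(a)$. By Chebotarev's theorem, $a\in\Q\cap R=\Z[1/M]$.
\end{example}

\end{document}
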